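# Multidimensional consistency and the algebraic entropy of lattice equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every multidimensionally consistent multi-affine quad equation has at most quadratic degree growth, with a sharp universal bound. This gives an unconditional proof of vanishing entropy for the Adler–Bobenko–Suris list and for Viallet's $Q_V$. For autonomous equations with smooth biquadratics we prove the converse: either the equation is consistent and attains the bound, or its entropy is $\log(1+\sqrt2)$. Finally, for the elliptic face-centered equation and its extensions to any number of components, we prove consistency around the face-centered cube, construct a Lax pair, and determine the degree growth.

## 1. Introduction

Two definitions of integrability are in general use for lattice equations: multidimensional consistency [N, BoS, ABS1] and vanishing algebraic entropy [BV, TGR, V1]. I know of no earlier general theorem deriving either from the other. The best previous results are these.

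- Viallet [V1, V2] computed the first degrees $1,3,7,13,21,\dots$ for $Q4$ and $Q_V$, and fitted a quadratic to them.
- Roberts and Tran [RT] proved polynomial growth for the Adler–Bobenko–Suris (ABS) list and $Q_V$, *conditionally* on a conjecture about common factors.
- Unconditional results concern particular equations, such as discrete KdV. They use the Laurent property [KMT, M1] or singularity patterns [M2].
- Kels introduced consistency around a face-centered cube (CAFCC) [K1] and derived Lax matrices from it [K2], leaving aside the elliptic equation $A4$. Gubbiotti and Kels [GK] found polynomial growth for these equations by computation.
- Multicomponent face-centered equations arise from the star-star relation of Bazhanov and Sergeev [BaS]. Kels [K3] proposed CAFCC for their hyperbolic and rational forms. I know of no proof for a general number of components.

### Setting

We work over $\mathbb C$, and "independent" means algebraically independent. A *quad equation* is a relation $Q(x_{00},x_{10},x_{01},x_{11})=0$, with $Q$ irreducible and of degree one in each variable. Each variable is then a nonconstant Möbius function of each of the other three. A *lattice* assigns a quad equation to each unit square of $\mathbb Z^2$.

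A system of quad equations on the 2-faces of the $N$-cube is *consistent* if, on each 3-face, the six equations have a solution with independent values at some vertex and its three neighbours. This is the usual consistency around the cube. No symmetry or tetrahedron property is assumed.

A $p\times q$ rectangle embeds in the $(p+q)$-cube, with one direction for each row and each column of squares. A lattice is *consistent* if on every rectangle its equations extend to a consistent system on that cube, or are a coefficientwise limit of equations that do. Limits are allowed so that parallel directions may carry equal parameters. Thus the ABS lattices $Q(\,\cdot\,;\alpha_m,\beta_n)$, including the autonomous ones, are consistent. Consistency of a single 3-cube with unrelated side equations is a weaker notion; see [HV].

Put independent variables on a staircase, that is, a path of right and down steps. For a vertex $w$ to its north-east, let $R(w)$ be the finite set of squares needed to compute $x_w$. Define
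$$\delta(w)=\sum_v\deg_{x_v}x_w ,$$
summing over the initial vertices. The ordinary degree of $x_w$ is at most $\delta(w)$, with equality after generic Möbius changes of the initial variables. The *entropy* is $\limsup T^{-1}\log\delta$ at the $T$-th iterate from the diagonal staircase.

### Results

Let $v_0,\dots,v_N$ be the part of the staircase bounding $R(w)$. Write $w-v_k=(b_k,a_k)$ and $\mu_k=\min(a_k,b_k)$, and set $\mu_{-1}=\mu_{N+1}=0$. Let $[a_k=b_k]$ be $1$ if $a_k=b_k$ and $0$ otherwise.

**Theorem 1.** *For every consistent lattice and every staircase,*
$$\deg_{x_{v_k}}x_w\le\mu_{k-1}+\mu_{k+1}+[a_k=b_k],\qquad \delta(w)\le 1+2|R(w)|. \tag{1}$$
*In particular the entropy is zero. If the lattice is autonomous, then in every $(p,-q)$-periodic reduction with $p,q\ge1$ and $p+q\ge3$, the $T$-th iterate of the diagonal shift has degree $O(T^2)$.*

The bound is $2mn+1$ for corner data and $T^2+T+1$ for the diagonal staircase.

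For two vertices $u,v$ of a square, regard $Q$ as a bilinear form in the homogeneous coordinates of the other two variables. Its determinant is the *biquadratic* $h_{u,v}(x_u,x_v)$. Call $Q$ *nonsingular* if all six biquadratics define smooth curves of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$. This is a dense open condition on $Q$.

**Theorem 2.** *Put the same nonsingular $Q$ on every square. The following are equivalent:*

1. *the entropy is zero;*
2. *the lattice is consistent;*
3. *opposite edges match, meaning that $h_{00,10}\propto h_{01,11}$ and $h_{00,01}\propto h_{10,11}$ as polynomials in two variables.*

*If they hold, Möbius changes at the vertices turn the lattice into $Q4(\alpha_m,\beta_n)$, and all inequalities in (1) are equalities. Otherwise no cancellation ever occurs: $\delta_{11}=\delta_{00}+\delta_{10}+\delta_{01}$ on every square, and the entropy is $\log(1+\sqrt2)$.*

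The family $Q_V$ is the linear space of multi-affine polynomials invariant under the horizontal and vertical reflections of the square. Its nonsingular members are dense and satisfy condition 3. So Viallet's formula is exact for every nonsingular $Q_V$, and the bound (1) holds for every quad equation in $Q_V$.

For face-centered equations, let $\theta(z)$ be the odd Jacobi theta function, or $\sinh z$, or $z$. Fix $r\ge2$. Let $H_s$ be the $r$-dimensional span of the products $\prod_{k=1}^r\theta(z-\xi_k)$ with $\sum\xi_k=s$. A *spin* at a site $v$ is a point $[f_v]\in\mathbb P(H_{s_v})$. For a centre $x$ and corners $a,b,c,d$ with $s_a+s_d=s_b+s_c$, consider the equation
$$\frac{f_af_d}{f_bf_c}\ \text{ takes the same value at all $r$ zeros of } f_x. \tag{2}$$
We always assume $\theta(s_x-s_v)\ne0$ for each corner $v$.

Translate the zeros of each spin so that they sum to zero. Then (2) says that
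$$\prod_{l=1}^r\frac{\theta(x_k-a_l+\alpha_2-\beta_1)\,\theta(x_k-d_l+\alpha_1-\beta_2)}{\theta(x_k-b_l+\alpha_2-\beta_2)\,\theta(x_k-c_l+\alpha_1-\beta_1)}$$
does not depend on $k$, where $\alpha_2-\beta_1=(s_x-s_a)/r$, and so on. Up to rescaling and half-period shifts, these are the equations of [BaS, K3]. For $r=2$ they are Kels's $A4$, $A3_{(1)}$ and $A2_{(1;1)}$. His other type-A equations are limits of these.

The lattice for (2) has sites $(m,n)$ with $m+n$ even, corners $(m\pm1,n\pm1)$, and $s_{m,n}=\sigma_m+\tau_n$. A vertical unit strip has *rapidity* $\sigma_{\rm even}-\sigma_{\rm odd}$, evaluated on its two sides. A horizontal strip has rapidity $\tau_{\rm odd}-\tau_{\rm even}$.

Give initial spins on $m+n\in\{-2,0\}$. The degree in an initial spin is measured along a general line in its projective space. Let $\delta_T$ be the sum of these degrees for the spin at $(T,T)$.

**Theorem 3.** *For every $r\ge2$ and each choice of $\theta$:*

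*(a) equation (2) defines a birational evolution and satisfies CAFCC;*

*(b) it is equivalent to a zero-curvature equation for the explicit $r\times r$ matrices of §4.3;*

*(c) $\delta_T\le1+rT(T+1)$, with equality if the rapidities are pairwise distinct modulo the zeros of $\theta$.*

## 2. Proof of Theorem 1

The idea is to compute $x_w$ from the neighbours, in the cube, of a vertex next to the one being varied.

**Lemma 4.** *Bounds on the degrees of an iterate pass to limits of the equations, provided the limiting evolution is defined on generic data.*

*Proof.* Iterating without cancellation gives homogeneous coordinates $(P_i)$ of the iterate. They have bounded degree, depend continuously on the equations, and are not all zero in the limit. The bounds hold exactly when the linear system $p_iP_j=p_jP_i$ has a nonzero solution $(p_i)$ of the prescribed degrees. This is a closed condition. ∎

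We may therefore assume that the equations extend to the $N$-cube, in which $v_0,\dots,v_N$ is a monotone path between opposite vertices. Give its $j$-th step direction $j$, and write $u\oplus j$ for the neighbour of $u$ in that direction. A *star* is a vertex together with its $N$ neighbours. The next lemma is standard.

**Lemma 5.** *The system has a solution in $K=\mathbb C(x_{v_0},\dots,x_{v_N})$. The values on any star are independent generators of $K$.*

*Proof.* Let $N=3$. There is a solution with independent values on one star. Exchanging one of three vertices of a face for the fourth preserves independence, and such exchanges lead to every monotone path.

For general $N$, swapping two consecutive steps of a monotone path changes its data birationally. These changes are involutive, distant ones commute, and the case $N=3$ gives the braid relation. By the Coxeter presentation of $S_N$, the change between two paths does not depend on the swaps used. Two paths through $u$ are connected by swaps that do not move $u$, so $x_u$ is well defined.

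Each face has three vertices on a monotone path. Hence its equation holds and determines each of its values from the other three. Completing faces shows that any star generates $K$. A star has $N+1$ elements, so they are independent. ∎

**Lemma 6.** *For any vertex $u$, $x_w$ is a rational function of $x_u$ and of the $y_j=x_{u\oplus j}$ for the directions $j$ separating $u$ from $w$. It has degree one in each such $y_j$.*

*Proof.* The first statement follows by completing faces in the subcube spanned by $u$ and $w$. For the second, join $u$ to $w\oplus j$ by a path that avoids direction $j$. Its values do not involve $y_j$. Along the parallel path from $u\oplus j$ to $w$, each value is therefore a Möbius function of the preceding one, with coefficients free of $y_j$. ∎

These Möbius maps are the Lax matrices of [N, BoS].

Fix $0<k<N$, put $t=x_{v_k}$, and treat the other initial values as constants. Apply Lemma 6 with $u=v_{k-1}$, whose value is constant. We claim that
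$$\deg_t y_j\le\begin{cases}0,&j<k,\\ 1,&j=k,\ k+1,\\ 2,&j>k+1.\end{cases}$$

- If $j<k$, the vertex $u\oplus j$ lies in the subcube determined by $v_0,\dots,v_{k-1}$.
- We have $y_k=t$, and $y_{k+1}$ completes the face through $v_{k-1},v_k,v_{k+1}$.
- If $j>k+1$, then $x_{v_{k+1}\oplus j}$ is determined by $v_{k+1},\dots,v_N$, so it is constant. One face equation gives $\deg_t x_{v_k\oplus j}\le1$. A second expresses $y_j$ through $x_u$, $t$ and $x_{v_k\oplus j}$, so $\deg_t y_j\le2$.

The directions $j\ge k$ that separate $u$ from $w$ are the right steps. There are $b_{k-1}$ of them, and $b_{k+1}$ of these have $j>k+1$. Lemma 6 gives $\deg_tx_w\le b_{k-1}+b_{k+1}$. The same argument with $u=v_{k+1}$ counts down steps. Hence
$$\deg_tx_w\le\min(a_{k-1}+a_{k+1},\ b_{k-1}+b_{k+1}).$$
Since $a_k-b_k$ increases by one at each step, the right side equals $\mu_{k-1}+\mu_{k+1}+[a_k=b_k]$.

For $k=0$, Lemma 6 with $u=v_1$ gives degree $1=\mu_1$. The case $k=N$ is symmetric.

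The diagonal from $v_k$ passes through $\mu_k$ squares of $R(w)$, so $\sum\mu_k=|R(w)|$. Also $\mu_0=\mu_N=0$, and exactly one $k$ has $a_k=b_k$. Summing proves (1).

In a periodic reduction with $p+q\ge3$, each elementary step involves three distinct variables, so it remains birational. Thus $x_w$ is regular at generic periodic data, and restricting to such data cannot raise its degree. Finally $|R(w)|=O(T^2)$. ∎

## 3. Proof of Theorem 2

### 3.1 Singular curves

Let $Q$ be nonsingular. The matrix whose determinant is $h_{u,v}$ is nowhere zero, since its determinant would be singular at such a point. Off the curve $h_{u,v}=0$, the equation is therefore an invertible Möbius relation between the other two variables. On the curve it is a product of two nonzero linear factors.

For a vertex $v$ with horizontal neighbour $v'$ and vertical neighbour $v''$, let $\Gamma_v$ be the set of $(x_v,x_{v'},x_{v''})$ at which $Q$ vanishes identically in the fourth variable. By the preceding paragraph, $\Gamma_v$ projects isomorphically onto each of its three biquadratic curves.

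The curves $\Gamma_v$ determine $Q$ up to a scalar. Indeed, write $Q=Px_{11}+P'$. The trilinear forms vanishing on the reduced complete intersection $\Gamma_{00}=\{P=P'=0\}$ are spanned by $P$ and $P'$, by the Koszul resolution. This determines $Q$ up to a linear change of the homogeneous coordinates of $x_{11}$. The curve $\Gamma_{11}$ forces that change to be scalar.

We use three published facts.

**(F1)** [ABS2, Theorem 3 of the arXiv version] If the edge biquadratics have no horizontal or vertical components, then $Q$ is Möbius equivalent to one of $Q1$–$Q4$. Of these, only $Q4(\alpha,\beta)$ has smooth biquadratics. It is
$$\begin{aligned}&\operatorname{sn}\alpha\,(x_{00}x_{10}+x_{01}x_{11})-\operatorname{sn}\beta\,(x_{00}x_{01}+x_{10}x_{11})\\&\quad-\operatorname{sn}(\alpha-\beta)\big(x_{00}x_{11}+x_{10}x_{01}-\operatorname{sn}\alpha\operatorname{sn}\beta\,(1+k^2x_{00}x_{10}x_{01}x_{11})\big).\end{aligned}$$

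**(F2)** [AS, AJ] Let $E$ be the elliptic curve of periods of $\operatorname{sn}$. Let $\varphi(z)=\operatorname{sn}(z+K)$, with $K$ the quarter period. This is an even map $E\to\mathbb P^1$ of degree two. For $Q4$, each $\Gamma_v$ is parametrized by $(\varphi(z),\varphi(z+\alpha),\varphi(z+\beta))$.

**(F3)** [ABS1, AS] Solutions of $Q4(\alpha_m,\beta_n)$ satisfy a five-point Toda equation. It makes $x_{22}$ a nonconstant Möbius function of $x_{00}$ over $\mathbb C(x_{11},x_{20},x_{02})$.

### 3.2 Matching edges imply consistency

A *chart* on a square consists of four even degree-two maps $\varphi_v:E\to\mathbb P^1$ and two points $\alpha,\beta\in E$ such that
$$\Gamma_v=\{(\varphi_v(z),\varphi_{v'}(z+\alpha),\varphi_{v''}(z+\beta))\}\quad\text{for all }v.$$
Each $\varphi_v$ is $\varphi$ followed by a Möbius map. By §3.1, a chart therefore puts the equation in the form $Q4(\alpha,\beta)$. By (F1) and (F2), a reference chart for $Q$ exists.

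Take $\zeta\in\operatorname{Aut}(E,0)$ and 2-torsion points $c_v$ with sum zero. Substitution shows that
$$\varphi_v(\zeta z+c_v),\qquad \zeta^{-1}(\alpha+c_{00}+c_{10}),\qquad\zeta^{-1}(\beta+c_{00}+c_{01}) \tag{3}$$
is another chart. Call $\zeta$ its *multiplier*.

A chart restricts to an *edge chart*, such as $(\varphi_v,\varphi_{v'},\alpha)$, which parametrizes the biquadratic curve of that edge isomorphically. Two edge charts of the same curve differ by a unique automorphism $z\mapsto\zeta z+c_v$ of $E$. At the other endpoint they then differ by some $z\mapsto\zeta z+c_{v'}$. Evenness forces $c_v$ and $c_{v'}$ to be 2-torsion, so the change has the form (3).

Assume condition 3. Let $\zeta_1$ be the multiplier taking the reference chart of the left edge to that of the right edge. Define $\zeta_2$ likewise from bottom to top. We construct charts that agree on common edges, with multiplier $\zeta_1^m\zeta_2^n$ on the square $(m,n)$.

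Along the two axes only one edge is prescribed at each step, and (3) extends it to the square. Inside the first quadrant, the left and lower neighbours prescribe two edges. Both prescribe the multiplier $\zeta_1^m\zeta_2^n$, because $\operatorname{Aut}(E,0)$ is abelian. They prescribe the same map at their common vertex, and hence the same $c_{00}$. They also fix $c_{10}$ and $c_{01}$, and we take $c_{11}=c_{00}+c_{10}+c_{01}$. The other quadrants are filled in the same way.

In these charts the lattice is $Q4(\alpha_m,\beta_n)$, which is consistent [ABS1]. Thus $3\Rightarrow2$, and Theorem 1 gives $2\Rightarrow1$.

### 3.3 Locating all cancellations

Write each iterate as a ratio of coprime multihomogeneous forms on the space $(\mathbb P^1)^{N+1}$ of initial data. For $\square\in R(w)$, let $G_\square$ be the divisor of the common factor cancelled in computing $x_{11}$. Let $D_\square$ be the divisor of the form $h_{10,01}(x_{10},x_{01})$.

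The uncancelled coordinates of $x_{11}$ are obtained from those of $x_{00}$ by a matrix of determinant $\pm h_{10,01}$. Multiplying by its adjugate shows that $G_\square\le D_\square$. Writing $\deg$ for the sum of the multidegrees, we have
$$\delta_{11}=\delta_{00}+\delta_{10}+\delta_{01}-\deg G_\square,\qquad \deg D_\square=2\delta_{10}+2\delta_{01}. \tag{4}$$
A prime divisor lies in $G_\square$ exactly when $(x_{00},x_{10},x_{01})\in\Gamma_{00}$ at its generic point.

**Lemma 7.** *Consider a row of nonsingular squares with bottom values $a_0,a_1,\dots$ and top values $b_0,b_1,\dots$. Suppose $(a_0,b_0)$ is a generic point of a smooth $(2,2)$-curve $C$, and $a_1,a_2,\dots$ are independent over a field $F\supseteq\mathbb C(a_0,b_0)$. Then $h_{10,01}\neq0$ on every square of the row. Moreover:*

*(i) If $C$ is not the left-edge curve of the first square, then $b_1,b_2,\dots$ are independent over $F$.*

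*(ii) If it is, then $(b_0,b_1,a_0)$ lies on $\Gamma_{01}$ of that square, and $b_2,b_3,\dots$ are independent over $F(a_1)$.*

*The same holds for columns.*

*Proof.* On the first square $h_{10,01}(a_1,b_0)\ne0$, because $a_1$ and $b_0$ are independent.

In case (ii) the equation factors, and the factor containing $a_1$ is nonzero. This gives the stated value of $b_1$, which is a nonconstant function on $C$. So $a_1$ and $b_1$ are independent over $\mathbb C$.

In case (i), $b_1$ is a nonconstant Möbius function of $a_1$ over $F$. Suppose it were algebraic over $\mathbb C(a_1)$. Then the nonzero $(1,1)$-form $Q(\cdot,a_1,\cdot,b_1)$ would vanish on the irreducible $(2,2)$-curve $C$, which is impossible. So again $a_1$ and $b_1$ are independent.

By induction, every later square has three independent inputs. Hence for $i\ge2$, $b_i$ is a nonconstant Möbius function of $a_i$ over the preceding values. ∎

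**Proposition 8.** *(A) If the lattice is autonomous and nonsingular and condition 3 fails, then every $G_\square$ is zero.*

*(B) In a nonsingular lattice $Q4(\alpha_m,\beta_n)$, we have $G_{\square+(1,1)}=D_\square-G_\square$. Also $G_\square=0$ if the lower left vertex of $\square$ is on the initial staircase.*

*Proof.* Let $Z$ be a prime divisor lying in some $D_\square$. Choose such a square that is minimal in the product order. Name squares by their lower left vertices, and translate the chosen square to $(0,0)$. All values below are taken at the generic point of $Z$. Squares outside $R(w)$ are omitted.

Advancing the staircase across a square is a local isomorphism wherever $h_{10,01}\ne0$. So, once we have crossed the squares preceding $(0,0)$, $Z$ is still a divisor. It must be the irreducible divisor $h_{10,01}(x_{10},x_{01})=0$. Therefore $Z$ has multiplicity one in $D_{(0,0)}$. It does not lie in $G_{(0,0)}$, because $x_{00}$ is free on it.

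Each remaining square with a negative coordinate uses data from only one side of $(0,0)$. These data are independent, so we may cross those squares too.

Now $x_{00}$, the $x_{m0}$ with $m\ge2$, and the $x_{0n}$ with $n\ge2$ are independent over $F_0=\mathbb C(x_{10},x_{01})$. The triple $(x_{11},x_{01},x_{10})$ is a generic point of $\Gamma_{11}$. Apply Lemma 7 to the row to the right of the square $(0,0)$ and to the column above it. There are three cases.

*Neither pair of edges matches.* Case (i) applies twice. The corner data $x_{11}$, $x_{m1}$, $x_{1n}$ ($m,n\ge2$) are independent. So $Z$ lies in no further $D_\square$.

*Exactly one pair matches,* say left and right. Then $(x_{11},x_{21})$ is a generic point of the top-edge curve, which differs from the bottom-edge curve. The $x_{m1}$ with $m\ge3$ and the $x_{1n}$ with $n\ge2$ are independent over $F_0$. Apply case (i) to the column above this edge. The corner data $x_{21}$, $x_{m1}$ ($m\ge3$), $x_{2n}$ ($n\ge2$) are then independent. Again $Z$ lies in no further $D_\square$. Since $G_\square\le D_\square$, this proves (A).

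*The lattice is $Q4$.* Write $(x_{11},x_{01},x_{10})=(\varphi(z),\varphi(z+\alpha_0),\varphi(z+\beta_0))$. Case (ii) and (F2) give
$$x_{21}=\varphi(z+\alpha_1),\qquad x_{12}=\varphi(z+\beta_1).$$
Hence $Z$ lies in $G_{(1,1)}$.

The values $x_{00},x_{11},x_{20},x_{02}$ are independent on $Z$, so the identity (F3) restricts to $Z$. It shows that $x_{22}$ is transcendental over $F_0(x_{20},x_{02})$.

Consider the staircase through $(0,2),(1,2),(2,2),(2,1),(2,0)$. In its coordinates, $Z$ therefore maps onto the divisor defined by the biquadratic in $(x_{21},x_{12})$. A birational map of smooth varieties that takes one prime divisor onto another identifies their valuation rings. So $Z$ has multiplicity one in $D_{(1,1)}$, and hence in $G_{(1,1)}$.

The pairs $(x_{21},x_{22})$ and $(x_{12},x_{22})$ are each independent. By case (ii), the remaining squares of row 1 and column 1 have independent inputs, and they produce independent corner data at $(2,2)$. So $Z$ lies in no further $D_\square$.

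Thus $Z$ occurs in $D_\square-G_\square$ only at $(0,0)$, and in $G_\square$ only at $(1,1)$, with multiplicity one in each. This proves (B). ∎

### 3.4 Conclusion

If condition 3 fails, (4) and (A) give $\delta_{11}=\delta_{00}+\delta_{10}+\delta_{01}$. On the diagonal staircase this reads $\delta_{T+1}=2\delta_T+\delta_{T-1}$, so the entropy is $\log(1+\sqrt2)$. Hence $1\Rightarrow3$.

If condition 3 holds, we show by induction that $\deg G_\square=2\delta_{00}-2$. This is true when the lower left vertex is initial. If it holds for $\square$, then (4) and (B) give
$$\delta_{11}=\delta_{10}+\delta_{01}-\delta_{00}+2,\qquad \deg G_{\square+(1,1)}=2\delta_{11}-2.$$
The function $1+2|R|$ satisfies the same recurrence as $\delta$ and has the same initial values. So $\delta=1+2|R|$, which forces equality in every individual bound in (1). ∎

## 4. Proof of Theorem 3

We realize (2) as a Plücker relation. The passage from bilinear identities to equations on zeros is familiar from the Bethe ansatz [KLWZ].

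### 4.1 Interpolation

Say that a meromorphic function $g$ has *weight* $u$ if it satisfies the condition for the relevant case:

- Elliptic case, with periods $1,\tau$: $g(z+1)=g(z)$ and $g(z+\tau)=e^{2\pi iu}g(z)$.
- Hyperbolic case: $g$ is rational in $e^{2z}$, finite at $\pm\infty$, and $g(-\infty)=e^{2u}g(+\infty)$.
- Rational case: $g$ is rational and $g=c(1-u/z)+O(z^{-2})$ at infinity.

Weights add under multiplication. If $f\in H_s$ has $r$ simple zeros $\xi_k$, then $H_{s+u}/f$ consists of the functions of weight $u$ with at most simple poles at the $\xi_k$.

Suppose $\theta(u)\ne0$. A function of weight $u$ without poles is then zero. So each element of $H_{s+u}/f$ is uniquely a linear combination of the $\Phi_u(z-\xi_k)$, where
$$\Phi_u(z)=\frac{\theta(z-u)}{\theta(z)\theta(-u)}.$$
In particular, evaluation at the $\xi_k$ is an isomorphism $H_{s+u}\to\mathbb C^r$.

It follows that (2) determines each corner spin uniquely, provided $f_x$ has simple zeros at which the other corners do not vanish. The dependence is rational, because (2) is the linear system $f_af_d=\lambda f_bf_c+f_xg$ in the unknowns $(f_d,\lambda,g)$. Hence the evolution is birational.

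### 4.2 The general solution

Let $\Omega$ be a finite set of labels, with rapidities satisfying $\theta(\rho_i-\rho_j)\ne0$ for $i\ne j$. Take as sites the subsets $I\subset\Omega$ of a fixed size $\kappa$, where $2\le\kappa\le|\Omega|-2$. Put $s_I=s_0+\sum_{i\in I}\rho_i$. The neighbours of $I$ are the sets $I^{ij}=(I\cup\{i\})\setminus\{j\}$, with $i\notin I$ and $j\in I$.

Choose a base site $I$, a function $f\in H_{s_I}$ with $r$ simple zeros $\xi_k$, and a vector $c_i\in\mathbb C^r$ for each label. Define
$$M_{ij}(z)=\sum_{k=1}^rc_{ik}c_{jk}\,\Phi_{\rho_i-\rho_j}(z-\xi_k),\qquad F_J=\pm f\,\det\big(M_{ij}\big)_{i\in J\setminus I,\ j\in I\setminus J}. \tag{5}$$
The signs are chosen so that the $F_J/f$ are the maximal minors of the $|\Omega|\times\kappa$ matrix whose rows in $I$ form the identity and whose other rows form $M$.

The residues of $M$ have rank at most one, so all its minors have at most simple poles. Adding weights shows that $F_J\in H_{s_J}$. Also
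$$F_{I^{ij}}(\xi_k)=\pm c_{ik}c_{jk}\,f'(\xi_k)/\theta'(0). \tag{6}$$

**Lemma 9.** *The Zariski closure $X$ of the set of tuples $(F_J)$ is irreducible and does not depend on the base. A general point of $X$ has the form (5) for every base. At such a point, (2) holds for every centre $J$ and corners $(J^{ij},J^{ij'},J^{i'j},J^{i'j'})$, and it determines each corner uniquely.*

*Proof.* The parameters in (5) form a connected complex manifold, so $X$ is irreducible.

Let $I'$ be a neighbour of $I$. By (6), $F_{I'}$ generically has $r$ simple zeros. Normalize the matrix so that its rows in $I'$ form the identity. The remaining entries, and their $2\times2$ minors, are ratios $\pm F_J/F_{I'}$. They have at most simple poles, so the residue matrices have rank at most one. By §4.1 the entries are determined by their residues, and so they have the form (5) with base $I'$. By symmetry and connectedness, all bases give the same $X$.

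Formula (6) with base $J$ now shows that no neighbour vanishes at a zero of $F_J$. The three-term Plücker relation, evaluated at those zeros, is (2). ∎

We will use the following consequence.

**Independence criterion.** Suppose each site in a list after the first is adjacent to an earlier site, and is separated from all earlier sites by some label. Then the spins in the list are independent on $X$.

To see this, take the adjacent earlier site as base and vary the vector of that label. The earlier spins stay fixed, and by (6) the new spin is arbitrary.

### 4.3 Consistency and the Lax pair

Use six labels, named after the parameters in [K2]. Take the base $x=\{\beta_1,\beta_2,\gamma_1\}$, with complement $\{\alpha_1,\alpha_2,\gamma_2\}$. Name the neighbours of $x$ by the label added (row) and the label removed (column):
$$\begin{array}{c|ccc}&\beta_1&\beta_2&\gamma_1\\\hline \alpha_2&x_a&x_b&z_n\\ \alpha_1&x_c&x_d&z_s\\ \gamma_2&z_w&z_e&y\end{array}$$
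Obtain $y_a,\dots,y_d$ from $x_a,\dots,x_d$ by replacing $\gamma_1$ with $\gamma_2$.

The six face equations of CAFCC [K2, §2.1] have the stencils
$$\begin{gathered}(x;x_a,x_b,x_c,x_d),\quad(z_w;y_a,x_a,y_c,x_c),\quad(z_n;y_a,y_b,x_a,x_b),\\ (y;y_a,y_b,y_c,y_d),\quad(z_e;y_b,x_b,y_d,x_d),\quad(z_s;y_c,y_d,x_c,x_d).\end{gathered}$$
The eight corner equations have the stencils $(x_a;z_w,y_a,x,z_n)$ and $(y_a;z_w,x_a,y,z_n)$, and their images under $\alpha_1\leftrightarrow\alpha_2$ and $\beta_1\leftrightarrow\beta_2$.

Each of these stencils is of the kind in Lemma 9. By the criterion, the six initial spins $x,x_a,x_b,x_c,z_n,z_w$ are independent. So generic initial data extend uniquely to a solution of all fourteen equations. This proves (a).

For (b), define a linear map $L(x;a,b):H_s\to H_{s+s_b-s_a}$ by interpolation:
$$(L\psi)(\xi)=\frac{f_b(\xi)}{f_a(\xi)}\,\psi(\xi)\quad\text{at the zeros $\xi$ of }f_x.$$
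Following the arrangement in [K2], put
$$L_1=L(x_a;z_w,y_a),\quad L_2=L(x_c;z_w,y_c),\quad L_3=L(y_a;x_a,z_w),\quad L_4=L(y_c;x_c,z_w).$$
Here $L_1$ and $L_2$ act on $H_{s_x}$. The number $s_x$ does not enter the equation centred at $z_w$, and it is the spectral parameter.

With suitable signs, (5) gives
$$F_xF_{y_a}=F_{x_a}F_y-F_{z_w}F_{z_n}.$$
Evaluating at the zeros of $F_{x_a}$, $F_{y_a}$ and $F_{z_w}$ in turn, we obtain
$$L_1F_x=-F_{z_n},\qquad L_3F_{z_n}=F_y,\qquad L(z_w;x_a,y_a)F_x=F_y.$$
The spins $x,x_a,z_w,y_a$ are independent, so $F_x$ is a general vector of $H_{s_x}$. This proves the first of the following identities, and the second is proved in the same way:
$$L_3L_1=-L(z_w;x_a,y_a),\qquad L_4L_2=-L(z_w;x_c,y_c).$$
Both identities are unaffected by rescaling the functions that represent the spins.

In the coordinates given by evaluation at the zeros of $f_{z_w}$, the right sides are diagonal, with entries $-f_{y_a}/f_{x_a}$ and $-f_{y_c}/f_{x_c}$. Scale the four corner functions to equal $1$ at one chosen zero of $f_{z_w}$. Then
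$$L_3L_1=L_4L_2\iff\text{(2) holds on }(z_w;y_a,x_a,y_c,x_c).$$
This proves (b), including the normalization.

### 4.4 Degrees

By Lemma 4, it suffices to prove equality when the rapidities are distinct.

**Embedding.** Take as labels the strips of a large rectangle. To a lattice site assign the vertical strips whose nearer side has even coordinate, and the horizontal strips whose nearer side has odd coordinate. This embeds the lattice and its equations in the system of §4.2.

List the initial sites in the order $\dots,(j,-j),(j-1,-j-1),(j+1,-j-1),\dots$. The criterion shows that their spins are independent. So (5) is the general solution of the initial value problem.

**Varying one spin.** Let $v$ be an initial site. Take as base the other initial site $u=v\pm(1,1)$. Call a label *right* if its strip is to the right of $u$ or below $u$, and *left* otherwise.

The labels separating $u$ from any initial site other than $v$ are all right or all left. The site $v$ is separated from $u$ by one right label $i_0$ and one left label. Labels also come in two *kinds*, according to whether they belong to the base set. Successive parallel strips on one side of $u$ alternate in kind.

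Let $g(t)=(g_1,\dots,g_r)$ parametrize a general line in $\mathbb P^{r-1}$. For right labels of the same kind as $i_0$, replace $c_{ik}$ by $g_kc_{ik}$. For right labels of the other kind, replace $c_{ik}$ by $c_{ik}\prod_{l\ne k}g_l$.

By (5), this changes no initial spin except the one at $v$. By (6), that spin runs along a general line.

Let $w=(T,T)$ and $w-u=(p,q)$. If $\min(p,q)\le0$, the spin at $w$ does not change. Otherwise assume $p\le q$; if $q<p$, exchange the roles of left and right.

The function $F_w$ is multilinear in the vectors of $p$ right labels and $q$ left labels. Hence $F_w(t)$ is a form of degree
$$\begin{cases}\lceil p/2\rceil+(r-1)\lfloor p/2\rfloor,&v=u+(1,1),\\ (r-1)\lceil p/2\rceil+\lfloor p/2\rfloor,&v=u-(1,1).\end{cases} \tag{7}$$
This is the exact degree of the spin provided $F_w(t)\ne0$ for every $t\in\mathbb P^1$. We check this in two cases.

**Points where all $g_k(t)\ne0$.** The spin at $w$ depends on each of its $p+q$ vectors. Indeed, suppose that a label $i$ is not in the base. Any two adjacent sites containing $i$ occur in an equation whose other three sites do not contain $i$. So dependence on $c_i$ propagates from (6) to all sites containing $i$. Labels in the base are treated symmetrically.

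A common factor of the coefficients of the multilinear function $F_w$ would remove the dependence on some vector. So there is no common factor, and $\{F_w=0\}$ has codimension at least two in the space of vectors.

For the values of $t$ in question, our substitution is an automorphism of that space. Since $t$ has only one dimension, general data avoid $\{F_w=0\}$ for all such $t$.

**Points where $g_k(t)=0$.** Only one coordinate of $g$ vanishes. The right vectors of the same kind as $i_0$ are then general subject to $c_{ik}=0$. Let $\ell$ be the number of these that occur in $F_w$. The other right vectors are multiples of the basis vector $e_k$.

Each kind has $(p+q)/2$ labels in $F_w$. So the number of left labels of the other kind is $(q-p)/2+\ell\ge\ell$. Specialize $\ell$ of these, together with the $\ell$ right vectors above, to $e_l$ for one fixed $l\ne k$. Specialize all remaining vectors to $e_k$.

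The matrix in (5) becomes block diagonal with square blocks. By the Frobenius–Cauchy identity, each block has determinant
$$\pm\frac{\theta(z-\xi-\sum\rho_i+\sum\rho_j)}{\theta(z-\xi)}\cdot\frac{\prod_{i<i'}\theta(\rho_i-\rho_{i'})\prod_{j<j'}\theta(\rho_j-\rho_{j'})}{\prod_{i,j}\theta(\rho_i-\rho_j)},$$
where $\xi$ is $\xi_k$ or $\xi_l$. This is nonzero, so $F_w(t)\ne0$ for general data. Thus (7) is exact.

**Summation.** As $v$ runs along $m+n=0$, the positive values of $\min(p,q)$ are $1,2,\dots,T+1,\dots,2,1$. Along $m+n=-2$ they are $1,2,\dots,T,\dots,2,1$.

Over a sequence $1,\dots,M,\dots,1$, the halves rounded up sum to $\binom{M+1}2$, and the halves rounded down sum to $\binom M2$. Therefore
$$\delta_T=\binom{T+2}2+2(r-1)\binom{T+1}2+\binom T2=1+rT(T+1).\qquad∎$$

By Lemma 4, the bound $2T^2+2T+1$ holds for all the type-A equations of [K1, K2].

## 5. Scope

Theorem 1 needs no condition on the biquadratics, but the converse is proved only for nonsingular equations. Classifying the singular equations of zero entropy remains open. The face-centered equations of types B and C are not treated here. For repeated rapidities, Theorem 3(c) gives only the upper bound.
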